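\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\HB}{\mathsf{HB}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Pow}{\mathcal{P}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{The convex topology, smooth norms and the Hahn--Banach property
without the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Without the axiom of choice, a normed space may have too few continuous
linear functionals. A substitute for its weak topology is the convex
topology, the coarsest one in which closed convex sets remain closed.
Morillon asked in 2008 whether this topology is Hausdorff, uniformizable,
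or a locally convex vector topology.
We answer these questions in $\ZF$, for each space separately. The convex
topology is Hausdorff exactly when the dual separates points, and it has
any of the other properties exactly when the space has the continuous
Hahn--Banach property.
Under dependent choices, every Banach space with a G\^ateaux
differentiable norm is known to have this last property. We show that
$\ZF$ alone does not prove this, even for $C^\infty$ norms, or for norms
which are both Fr\'echet differentiable and locally uniformly convex.
\end{abstract}

\section{Introduction}

Let $X$ be a real topological vector space and let $X^*$ be the space of
its continuous linear functionals. We work in $\ZF$, that is, in set
theory without the axiom of choice. A \emph{Banach space} is a normed
space in which every Cauchy filter converges. This implies sequential
completeness.

The \emph{Hahn--Banach axiom} $\HB$ is the following statement. If $p$ is
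a sublinear function on a vector space, $Y$ is a subspace and $f:Y\to\R$
is linear with $f\leq p$ on $Y$, then $f$ has a linear extension $g\leq p$
to the whole space. The space $X$ has the \emph{continuous Hahn--Banach
property} (CHB from now on) if this conclusion holds for every
\emph{continuous} sublinear $p:X\to\R$. The axiom $\HB$ is not provable in
$\ZF$, and its failure has a drastic consequence:

\begin{theorem}[\mbox{\cite[Lemma 5]{FM}, \cite{LV}}]\label{th:trivial}
If $\HB$ fails, then there is a normed space $X\neq\{0\}$ with
$X^*=\{0\}$.
\end{theorem}

\noindent
The weak topology of such a space is trivial. For this reason
Morillon~\cite{Mo05,Mo08} studied the \emph{convex topology} $\tau_c$, the
coarsest topology on $X$ in which every closed convex subset of $X$ is
closed. She proved, for instance, that countable choice makes the unit
ball of a uniformly convex Banach space $\tau_c$-compact. She also
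compared $\tau_c$ with the weak topology $\tau_w=\sigma(X,X^*)$:

\begin{theorem}[\mbox{\cite[Section 3.2]{Mo08}}]\label{th:mo}
Let $X$ be a normed space.
\begin{enumerate}
\item $\tau_w\subset\tau_c$, and equality holds if $X$ has CHB.
\item If $X$ is not finite dimensional, then the $\tau_c$-closure of the
unit sphere is the closed unit ball.
\end{enumerate}
\end{theorem}

\noindent
Points of a normed space are $\tau_c$-closed, however small its dual may
be. Morillon~\cite[Question 1]{Mo08} asked what more can be said:
\begin{quotation}
\noindent
Is the convex topology of a normed space Hausdorff? Is it a vector
topology? Is it locally convex? Does it come from a family of
pseudometrics? Is it uniformizable?
\end{quotation}
Our first result, Theorem~\ref{th:top}, answers all five questions. The
first has a positive answer exactly when $X^*$ separates points. Each of
the other four has a positive answer exactly when $X$ has CHB, so the
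converse of item~1 of Theorem~\ref{th:mo} also holds. Asserted for all
Banach spaces, each of the five properties is equivalent to $\HB$. The
main step is a theorem on finite covers by closed convex sets, which
produces continuous linear functionals without any choice. Its proof
restricts the cover to a finite dimensional subspace, as does Morillon's
proof of item~2 above, where the Lusternik--Schnirelmann theorem is used.

It remains to know which spaces have CHB. The main geometric sufficient
conditions involve smoothness of the norm. Let $\DC$ denote the axiom of
dependent choices. Dodu and Morillon proved:

\begin{theorem}[\cite{DM}]\label{th:dm}
Let $X$ be a Banach space with a G\^ateaux differentiable norm.
\begin{enumerate}
\item If the norm is uniformly convex, then $X$ has CHB.
\item If $\DC$ holds, then $X$ has CHB.
\end{enumerate}
\end{theorem}

\noindent
Albius and Morillon~\cite{AM} obtained CHB in $\ZF$ for uniformly smooth
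spaces, and Morillon~\cite{Mo10} for uniformly G\^ateaux differentiable
ones. Each of these results assumes either $\DC$ or some uniformity, which
leaves a second question:
\begin{quotation}
\noindent
Does $\ZF$ prove that every Banach space with a G\^ateaux differentiable
norm has CHB?
\end{quotation}
We know of no earlier answer. Our second result, Corollary~\ref{cr:con},
is a negative one. It is consistent with $\ZF$ that a Banach space with a
$C^\infty$ norm has a nonzero quotient with trivial dual. The same space
has an equivalent Fr\'echet differentiable and locally uniformly convex
norm. Hence $\DC$ cannot be dropped from item~2 of Theorem~\ref{th:dm},
and uniform convexity cannot be weakened to local uniform convexity in
item~1.

The example combines three known ideas. Dantas, H\'ajek and
Russo~\cite{DHR} constructed $C^\infty$ norms on the incomplete space of
finitely supported vectors of $\ell_1(\Gamma)$. Without choice, a sequence
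space over an infinite set may contain only finitely supported vectors;
see Blackadar, Farah and Karagila~\cite{BFK} for the case of $\ell_2$.
Finally, our index set is the countable atomless Boolean algebra, placed
in a model without choice as in Plotkin~\cite{Pl}.

\section{Basic results and notation}

Unless stated otherwise, $X$ is assumed to be neither Hausdorff nor locally
convex. The words ``open'' and ``closed'' refer to its original topology.
We call \emph{basic} a set of the form
\begin{equation}\label{eq:basic}
U=X\setminus(C_1\cup\dots\cup C_n),\qquad
C_1,\dots,C_n\ \mbox{closed and convex}.
\end{equation}
The basic sets are open and form a base of $\tau_c$. Since closed
half-spaces are convex, $\tau_w\subset\tau_c$. A topology is
\emph{regular} if every point has a base of closed neighborhoods.

We shall use some facts about $\R^m$ whose usual proofs need no choice:
compactness of closed bounded sets, strict separation of a point from a
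closed convex set, uniqueness of the Hausdorff vector topology, and the
implicit function theorem.

The \emph{recession cone} and the \emph{lineality space} of a closed
convex set $C\subset X$ are
\[
R(C):=\{v\in X\;|\;C+tv\subset C,\ \forall t>0\},\qquad
L(C):=R(C)\cap(-R(C)).
\]
We call $C$ a \emph{cylinder} if $L(C)$ has finite codimension in $X$. The
empty set is a cylinder.

\begin{proposition}\label{pr:elem}
Let $C\subset X$ be closed and convex.
\begin{enumerate}
\item $R(C)$ is a closed convex cone and $L(C)$ is a closed subspace.
\item If $x+kv\in C$ for infinitely many $k\in\N$, then $v\in R(C)$.
\item If $C$ is a cylinder, then $C$ is weakly closed.
\item If $C$ is nonempty and weakly closed and $x\notin C$, then
$\sup_C\varphi<\varphi(x)$ for some $\varphi\in X^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
For item~1, note that $R(C)$ is the intersection of the closed convex sets
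$t^{-1}(C-c)$, with $c\in C$ and $t>0$, and is invariant under positive
scalars. For item~2, take $c\in C$ and $t>0$. The points
$(1-t/k)c+(t/k)(x+kv)$ belong to $C$ for infinitely many $k$ and converge
to $c+tv$.

If $C$ is a cylinder, then $X/L(C)$ is Hausdorff and finite dimensional,
so the quotient map $\pi$ is weakly continuous. As $C=\pi^{-1}(\pi(C))$,
the set $\pi(C)$ is closed in the quotient topology. This gives item~3.

In item~4, there is a continuous linear map $A:X\to\R^m$ such that $Ax$ is
not in the closure of $A(C)$. Separate $Ax$ from this closure in $\R^m$.
\end{proof}

For a set $\Gamma$, let $c_{00}(\Gamma)$ be the space of finitely supported
functions $x:\Gamma\to\R$, with unit vectors $e_\gamma$ and norm
$\|x\|_1=\sum_\gamma|x(\gamma)|$. Differentiability of a norm is always
understood away from the origin. A norm $M$ is \emph{locally uniformly
convex} if for all $x$ with $M(x)=1$ and all $\eta>0$ there is $\delta>0$
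such that $M(y)=1$ and $M(x+y)>2-\delta$ imply $M(x-y)<\eta$.

With the axiom of choice, item~1 below is contained in~\cite{DHR}, and
item~2 follows from it by the usual averaging of norms. We need both in
$\ZF$, so Appendix~\ref{ap:a} derives them from explicit formulas.

\begin{proposition}\label{pr:norms}
For every set $\Gamma$, the space $(c_{00}(\Gamma),\|\cdot\|_1)$ has
\begin{enumerate}
\item an equivalent norm of class $C^\infty$;
\item an equivalent norm which is Fr\'echet differentiable and locally
uniformly convex.
\end{enumerate}
\end{proposition}

For permutation models we refer to~\cite[Chapter 4]{Je}. Put
$\Pow^0(A)=A$ and
$\Pow^{\beta+1}(A)=\Pow^\beta(A)\cup\Pow(\Pow^\beta(A))$, and take unions
at limit ordinals. The passage from permutation models to models of $\ZF$
is given by the Jech--Sochor theorem:

\begin{theorem}[\mbox{\cite[Theorem 6.1]{Je}}]\label{th:js}
Let $\mathcal V$ be a permutation model, formed inside a model of set
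theory with choice and with a set $A$ of urelements. Let $\alpha$ be an
ordinal. Then there are a model $\mathcal N$ of $\ZF$ and a set
$\tilde A\in\mathcal N$ such that $\Pow^\alpha(A)$, computed in
$\mathcal V$, is $\in$-isomorphic to $\Pow^\alpha(\tilde A)$, computed in
$\mathcal N$. The isomorphism maps $A$ onto $\tilde A$ and fixes pure sets.
\end{theorem}

The algebra in the next proposition is the one considered in~\cite{Pl}. We
check the two properties that will be used.

\begin{proposition}\label{pr:model}
If $\ZF$ is consistent, then so is $\ZF$ together with the existence of a
Boolean algebra $B$, with $0\neq1$, such that
\begin{equation}\label{eq:B}
\begin{array}{l}
\mbox{$B$ has no ultrafilter, and}\\
\mbox{every function $B\to\R$ has finite range.}
\end{array}
\end{equation}
One may require in addition that $\R$ be well-orderable.
\end{proposition}

\begin{proof}
Start with a model of set theory with choice and a countably infinite set
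$A$ of urelements. Make $A$ into an atomless Boolean algebra $B$. Let
$\mathcal V$ be the permutation model given by the automorphism group $G$
of $B$ and finite supports. Then $B\in\mathcal V$, and every set of
$\mathcal V$ is fixed by the pointwise stabilizer $G_S$ of some finite
subalgebra $S$.

Every isomorphism between finite subalgebras of $B$ extends to an element
of $G$, by back and forth. Hence the $G_S$-orbit of $b\in B$ is determined
by specifying, for each atom $s$ of $S$, whether $b\wedge s$ equals $0$,
equals $s$, or neither. So $G_S$ has finitely many orbits on $B$. A real
function fixed by $G_S$ is constant on each of them, and thus has finite
range.

Suppose that an ultrafilter $\mathcal U$ is fixed by $G_S$. It contains an
atom $s$ of $S$. Write $s=b\vee b'$ with $b,b'$ nonzero and disjoint.
Exactly one of $b,b'$ belongs to $\mathcal U$. But they lie in the same
$G_S$-orbit, a contradiction.

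Thus \eqref{eq:B} holds in $\mathcal V$. Also $\R$, being a pure set, is
well-orderable there. These statements involve only elements of
$\Pow^{\omega+\omega}(A)$, so Theorem~\ref{th:js} transfers them to a model
of $\ZF$.
\end{proof}

\section{Main results}

We begin with the covering theorem. It says that only the cylinders are
needed in a finite cover by closed convex sets.

\begin{theorem}\label{th:cover}
Let $X$ be a topological vector space and let $C_1,\dots,C_n$ be closed
convex sets which cover $X$. Then those $C_i$ which are cylinders cover $X$.
\end{theorem}

\begin{proof}
Let $I$ be the set of indices $i$ such that $C_i$ is a cylinder, and let
$J$ be the set of the remaining indices. Suppose that some $x\in X$ lies in
no $C_i$ with $i\in I$. Define
\[
L:=\bigcap_{i\in I}L(C_i),
\]
with $L=X$ if $I$ is empty. This subspace has finite codimension in $X$.

Take $v\in L$. No point $x+kv$, $k\in\N$, belongs to a set $C_i$ with
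$i\in I$, because $C_i$ is invariant under translation by $-kv$. So some
$C_j$ with $j\in J$ contains infinitely many of these points. By item~2 of
Proposition~\ref{pr:elem},
\begin{equation}\label{eq:cones}
L\subset\bigcup_{j\in J}R(C_j).
\end{equation}
In particular, $J$ is not empty.

For $j\in J$, the subspace $M_j:=L\cap L(C_j)$ does not have finite
codimension in $L$, since otherwise $C_j$ would be a cylinder. We claim
that there is a subspace $Y\subset L$ with
\begin{equation}\label{eq:Y}
\dim Y=|J|+1,\qquad Y\cap M_j=\{0\},\quad\forall j\in J.
\end{equation}
Indeed, let $Y'\subset L$ be finite dimensional and meet each $M_j$ only at
$0$. Each $Y'+M_j$ is a proper subspace of $L$, and a real vector space is
not a finite union of proper subspaces. So there is $v\in L$ outside all of
them, and $Y'\oplus\R v$ again meets each $M_j$ only at $0$. Starting from
$\{0\}$, we obtain $Y$ after $|J|+1$ such steps.

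Give $Y$ a Euclidean norm, with unit sphere $S_Y$, and put
$K_j:=Y\cap R(C_j)$ for $j\in J$. The inclusion of the Euclidean space $Y$
into $X$ is continuous, so $K_j$ is a closed convex cone in $Y$.
By~\eqref{eq:Y},
\[
K_j\cap(-K_j)=Y\cap M_j=\{0\}.
\]
Therefore the convex hull of $K_j\cap S_Y$, which is compact, does not
contain $0$. Separation in $Y$ gives a linear functional
$\varphi_j:Y\to\R$ with
\begin{equation}\label{eq:pos}
\varphi_j(v)>0,\qquad\forall v\in K_j\setminus\{0\}.
\end{equation}
As $\dim Y>|J|$, some nonzero $u\in Y$ is annihilated by all the
$\varphi_j$. By~\eqref{eq:pos}, $u$ lies in no $K_j$. This
contradicts~\eqref{eq:cones}.
\end{proof}

We can now answer Morillon's questions. In condition (f) below, local
convexity is taken in its weakest sense, without assuming that $\tau_c$ is
a vector topology.

\begin{theorem}\label{th:top}
Let $X$ be a topological vector space.
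\begin{enumerate}
\item Two points $x,y\in X$ have disjoint $\tau_c$-neighborhoods if and
only if $\varphi(x)\neq\varphi(y)$ for some $\varphi\in X^*$. Thus $\tau_c$
is Hausdorff if and only if $X^*$ separates points.
\item The following conditions are equivalent:
\begin{enumerate}
\item $\tau_c=\tau_w$;
\item $\tau_c$ is a vector topology;
\item $\tau_c$ is defined by a family of pseudometrics;
\item $\tau_c$ is uniformizable;
\item $\tau_c$ is regular;
\item every point has a base of convex $\tau_c$-neighborhoods.
\end{enumerate}
\item These conditions imply that $X$ has CHB. If $X$ is locally convex,
in particular if $X$ is normed, they are equivalent to CHB.
\end{enumerate}
\end{theorem}

\begin{proof}
For each basic set $U$ under consideration, take a
representation~\eqref{eq:basic}, and let $\hat U$ be the complement of the
union of those $C_i$ which are cylinders. Then $U\subset\hat U$, and
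$\hat U$ is weakly open by item~3 of Proposition~\ref{pr:elem}. If two
basic sets $U,V$ are disjoint, the convex sets which define them cover $X$.
So Theorem~\ref{th:cover} gives
\begin{equation}\label{eq:disj}
U\cap V=\emptyset\ \Rightarrow\ \hat U\cap\hat V=\emptyset.
\end{equation}
If $z\in\hat U$ and $V$ is a basic set containing $z$, then
$z\in\hat U\cap\hat V$, and so $V$ meets $U$. Hence $\hat U$ is contained
in the $\tau_c$-closure of $U$. It follows that
\begin{equation}\label{eq:nbhd}
\mbox{every $\tau_c$-closed $\tau_c$-neighborhood of $x$ is a weak
neighborhood of $x$.}
\end{equation}

If $x$ and $y$ have disjoint $\tau_c$-neighborhoods, then
by~\eqref{eq:disj} they have disjoint weak neighborhoods. So some element
of $X^*$ separates them. The converse follows from $\tau_w\subset\tau_c$.
This proves item~1.

In item~2, condition (a) implies all the others. Each of (b), (c) and (d)
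implies (e), and (e) implies (a) by~\eqref{eq:nbhd}. Assume (f), and let
$V$ be a convex $\tau_c$-neighborhood of $x$. Its closure $\overline V$ in
the original topology is closed and convex, hence $\tau_c$-closed.
By~\eqref{eq:nbhd}, $\overline V-x$ is a weak neighborhood of $0$. Since
$V-x$ is a convex neighborhood of $0$ in the original topology,
\[
\overline V-x\subset(V-x)+(V-x)=2(V-x).
\]
So $V$ is a weak neighborhood of $x$, and (a) holds.

To prove item~3, assume (a). Let $p:X\to\R$ be continuous and sublinear,
let $Y$ be a subspace, and let $f:Y\to\R$ be linear with $f\leq p$ on $Y$.
Define
\begin{equation}\label{eq:q}
q(x):=\inf_{y\in Y}\ \big(p(x+y)-f(y)\big).
\end{equation}
Then $-p(-x)\leq q(x)\leq p(x)$, the function $q$ is sublinear and
continuous, and $q\leq f$ on $Y$. Any linear $g\leq q$ therefore extends
$f$ and satisfies $g\leq p$. If $q\geq0$, take $g=0$.

Otherwise $C:=\{x\;|\;q(x)\leq-1\}$ is nonempty, closed and convex, and
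$0\notin C$. By (a) and item~4 of Proposition~\ref{pr:elem}, some
$\varphi\in X^*$ is negative on $C$. By homogeneity, $q(x)<0$ implies
$\varphi(x)<0$. So $q\geq0$ on $\ker\varphi$. Take $e$ with $\varphi(e)=1$.
For $u,u'\in\ker\varphi$,
\[
q(u+e)+q(u'-e)\geq q(u+u')\geq0.
\]
Hence $\mu:=\inf_{u\in\ker\varphi}q(u+e)$ is finite, and
\[
q(u+e)\geq\mu,\qquad q(u-e)\geq-\mu,\qquad\forall u\in\ker\varphi.
\]
By homogeneity again, $g:=\mu\varphi$ satisfies $g\leq q$. Thus $X$ has
CHB.

For the converse we use the classical separation argument. Let $X$ be
locally convex with CHB, let $C$ be nonempty, closed and convex, and let
$x\notin C$. We may assume that $0\in C$. Take an open convex neighborhood
$W$ of $0$ with $x\notin C+W+W$. The gauge $p$ of $C+W$ is continuous and
sublinear, $p\leq1$ on $C$, and $p(x)>1$. Extend $tx\mapsto tp(x)$ to a
linear $g\leq p$. Then $g\in X^*$ and $\sup_Cg\leq1<g(x)$. So $C$ is weakly
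closed, and (a) holds.
\end{proof}

\begin{corollary}\label{cr:hb}
Let $P$ be the Hausdorff property or any one of the conditions (a)--(f) of
Theorem~\ref{th:top}. The following statements are equivalent in $\ZF$:
\begin{enumerate}
\item $\HB$;
\item the convex topology of every normed space satisfies $P$;
\item the convex topology of every Banach space satisfies $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under $\HB$, every normed space has CHB and a separating dual. So item~1
implies item~2 by Theorem~\ref{th:top}, and item~2 clearly implies item~3.

Suppose that $\HB$ fails. The completion $X$ of the space in
Theorem~\ref{th:trivial} exists in $\ZF$ (see~\cite{BFK}), and it is a
nonzero Banach space with $X^*=\{0\}$. By item~1 of Theorem~\ref{th:top},
its convex topology is not Hausdorff. The set $\{0\}$ is $\tau_c$-closed
and not weakly closed. So (a) fails, and (b)--(f) fail with it.
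\end{proof}

We turn to smooth spaces. The two conditions in~\eqref{eq:B} work together
in the next theorem: finiteness of ranges makes $c_{00}(B)$ complete, and
it also turns a linear functional on a suitable quotient into an
ultrafilter.

\begin{theorem}\label{th:smooth}
Let $B$ be a Boolean algebra, with $0\neq1$, which satisfies~\eqref{eq:B}.
Let $X:=(c_{00}(B),\|\cdot\|_1)$. Then:
\begin{enumerate}
\item $X$ is a Banach space;
\item $X$ has a closed subspace $Z\neq X$ such that every linear functional
on $X$ which vanishes on $Z$ is zero;
\item $X$ does not have CHB, and its convex topology is Hausdorff but not
regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal F$ be a Cauchy filter on $X$. For each $b\in B$, its image
under the $b$-th coordinate has a unique limit $x(b)\in\R$. If
$H\in\mathcal F$ has diameter at most $\eta$, then
\begin{equation}\label{eq:cauchy}
\sum_{b\in F}|x(b)-y(b)|\leq\eta,\qquad
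\forall y\in H,\quad\forall F\subset B\ \mbox{finite}.
\end{equation}
So the finite sums of $|x|$ are bounded, and $x$ takes each nonzero value
only finitely often. By~\eqref{eq:B}, $x$ has finite range. Therefore
$x\in c_{00}(B)$, and~\eqref{eq:cauchy} shows that $\mathcal F$ converges
to $x$. This proves item~1.

Let $Z_0$ be the linear span of the vectors
\begin{equation}\label{eq:gen}
e_{a\vee b}-e_a-e_b,\qquad a,b\in B,\quad a\wedge b=0,
\end{equation}
and let $Z$ be its closure. We first show that $\dist(e_1,Z)\geq1$, where
$1$ is the unit of $B$. Any $z\in Z_0$ is a linear combination of
vectors~\eqref{eq:gen} with $a,b$ in some finite subalgebra $S$. Take an
atom $s$ of $S$ and define
\[
\psi(x):=\sum_{b\in S,\ b\geq s}x(b).
\]
If $a,b\in S$ are disjoint, then $s\leq a\vee b$ holds if and only if
exactly one of $s\leq a$, $s\leq b$ holds. So $\psi(z)=0$. As $\psi(e_1)=1$
and $|\psi|\leq\|\cdot\|_1$, we get $\|e_1-z\|_1\geq1$. In particular,
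$Z\neq X$.

Now suppose that $\varphi$ is a nonzero linear functional on $X$ which
vanishes on $Z$. Then $\mu(b):=\varphi(e_b)$ is finitely additive and not
identically zero. By~\eqref{eq:B} it has finite range. Replacing $\varphi$
by $-\varphi$ if necessary, we may assume that $\mu$ attains a positive
maximum at some $c\in B$. For $b\leq c$,
\[
\mu(b)=\mu(c)-\mu(c\wedge\neg b)\geq0.
\]
Among the elements below $c$ on which $\mu$ is positive, take one, $a$,
with the least value. For any $b\in B$, each of $\mu(a\wedge b)$ and
$\mu(a\wedge\neg b)$ is either $0$ or at least $\mu(a)$, and their sum is
$\mu(a)$. Hence
\[
\nu(b):=\mu(a\wedge b)/\mu(a)
\]
is finitely additive, takes only the values $0$ and $1$, and has
$\nu(1)=1$. Then $\nu^{-1}(1)$ is an ultrafilter, contrary
to~\eqref{eq:B}. This proves item~2.

Finally, $p:=\dist(\cdot,Z)$ is continuous and sublinear. The functional
$f(te_1):=t\,p(e_1)$ on $\R e_1$ is nonzero and is dominated by $p$. Every
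linear $g\leq p$ vanishes on $Z$, so it is zero and does not extend $f$.
Thus CHB fails. The coordinate functionals separate the points of $X$, and
the remaining assertions follow from Theorem~\ref{th:top}.
\end{proof}

Since CHB depends only on the topology of the space,
Theorem~\ref{th:smooth} and Propositions~\ref{pr:norms} and~\ref{pr:model}
answer the second question of the Introduction:

\begin{corollary}\label{cr:con}
If $\ZF$ is consistent, then it is consistent with $\ZF$ that $\R$ is
well-orderable and there is a Banach space $X$ such that:
\begin{enumerate}
\item the norm of $X$ is of class $C^\infty$;
\item $X$ has an equivalent norm which is Fr\'echet differentiable and
locally uniformly convex;
\item $X$ has a nonzero quotient with trivial dual, and $X$ does not have
CHB;
\item the convex topology of $X$ is Hausdorff, but it is not a vector
topology, not locally convex and not uniformizable.
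\end{enumerate}
\end{corollary}

Item~4 shows that, for an individual space, Morillon's first question is
not equivalent to the other four. Note also that the function $q$ obtained
by~\eqref{eq:q} from the last $p$ and $f$ above has no linear minorant. A
subgradient of a sublinear function at any point is such a minorant. So $q$
is a Lipschitz convex function, on a $C^\infty$ smooth Banach space, whose
subdifferential is empty everywhere.

If completeness is not required, smoothness does not help at all:

\begin{corollary}\label{cr:normed}
In $\ZF$, the axiom $\HB$ holds if and only if every normed space with a
$C^\infty$ norm has CHB.
\end{corollary}

\begin{proof}
Only one implication needs proof. Suppose that $\HB$ fails, take a normed
space $E\neq\{0\}$ with $E^*=\{0\}$, and let $\Gamma$ be its unit sphere.
The linear map $Q:c_{00}(\Gamma)\to E$ given by $Qe_v=v$ is continuous and
onto, so $Z:=\ker Q$ is a closed proper subspace. A continuous linear
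functional $\varphi$ which vanishes on $Z$ has the form $g\circ Q$, with
$g$ linear. For $v\in\Gamma$ we have $|g(v)|=|\varphi(e_v)|\leq\|\varphi\|$.
Hence $g\in E^*$ and $\varphi=0$. By item~4 of Proposition~\ref{pr:elem},
$Z$ is not weakly closed, so $c_{00}(\Gamma)$ fails CHB by
Theorem~\ref{th:top}. This space has an equivalent $C^\infty$ norm by
Proposition~\ref{pr:norms}.
\end{proof}

An algebra satisfying~\eqref{eq:B} is infinite and has no countably
infinite subset, so countable choice fails in our model. We do not know
whether countable choice can replace $\DC$ in item~2 of
Theorem~\ref{th:dm}.

\appendix

\section{Proof of Proposition~\ref{pr:norms}}\label{ap:a}

\begin{proof}[Proof of Proposition~\ref{pr:norms}]
Fix $0<\varepsilon<1$. Put $b_0:=0$ and, for $n\geq1$,
\[
a_n:=1-\frac{\varepsilon}{2n-1},\qquad b_n:=1-\frac{\varepsilon}{2n},
\]
so that $b_0<a_1<b_1<a_2<b_2<\dots<1$. Let $\theta(t):=0$ for $t\leq0$ and
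$\theta(t):=\int_0^te^{-1/s}\,ds$ for $t>0$, and define
\[
\theta_n(t):=\theta(t-a_n)/\theta(b_n-a_n).
\]
Each $\theta_n$ is nonnegative, convex and of class $C^\infty$. It vanishes
on $(-\infty,a_n]$, and $\theta_n(t)\leq1$ if and only if $t\leq b_n$.

For a nonempty finite set $F\subset\Gamma$ and $\sigma\in\{-1,1\}^F$, let
$\ell_{F,\sigma}(x):=\sum_{\gamma\in F}\sigma(\gamma)x(\gamma)$. Define
$\Phi:c_{00}(\Gamma)\to[0,\infty]$ by
\begin{equation}\label{eq:Phi}
\Phi(x):=\sum_{F,\sigma}\theta_{|F|}\big(\ell_{F,\sigma}(x)\big),
\end{equation}
where the sum is the supremum of the finite partial sums. This function is
convex, even and lower semicontinuous. It vanishes when
$\|x\|_1\leq a_1=1-\varepsilon$. Moreover,
\begin{equation}\label{eq:bound}
\Phi(x)\leq1\ \Rightarrow\ \ell_{F,\sigma}(x)\leq b_{|F|},\qquad
\forall F,\sigma.
\end{equation}
Taking $F=\supp x$, we see that $\Phi(x)\leq1$ implies $\|x\|_1<1$. So
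$\{x\;|\;\Phi(x)\leq1\}$ is the closed unit ball of a norm $N_\varepsilon$,
and
\begin{equation}\label{eq:equiv}
\|x\|_1\leq N_\varepsilon(x)\leq(1-\varepsilon)^{-1}\|x\|_1.
\end{equation}
Observe that $\Phi(z)=1$ implies $N_\varepsilon(z)=1$, because convexity
gives $\Phi(\lambda z)\geq\lambda$ for $\lambda>1$.

Fix $x$ with $N_\varepsilon(x)=1$. Let $S:=\supp x$, let
$P:c_{00}(\Gamma)\to\R^S$ be the restriction map, and put
\[
\rho:=\min_{0\leq j\leq|S|}(a_{j+1}-b_j)>0.
\]
Suppose that $F\not\subset S$, and let $j:=|F\cap S|$, so that $j<|F|$.
Applying~\eqref{eq:bound} to $F\cap S$, when this set is not empty, we get
$\ell_{F,\sigma}(x)\leq b_j$. The same bound is trivial when $j=0$. Hence
\[
\|y-x\|_1<\rho\ \Rightarrow\
\ell_{F,\sigma}(y)<b_j+\rho\leq a_{j+1}\leq a_{|F|}.
\]
For such $y$, only the terms with $F\subset S$ contribute
to~\eqref{eq:Phi}. That is,
\begin{equation}\label{eq:local}
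\Phi(y)=\Psi(Py)\qquad\mbox{whenever }\|y-x\|_1<\rho,
\end{equation}
where $\Psi$ is the finite sum of those terms, regarded as a function on
$\R^S$. It is convex and of class $C^\infty$, and $\Psi(0)=0$.

By~\eqref{eq:local}, $\Phi$ is continuous at $x$. As $N_\varepsilon(x)=1$,
it follows that $\Psi(Px)=\Phi(x)=1$. Convexity gives
\[
\langle\nabla\Psi(Px),Px\rangle\geq\Psi(Px)-\Psi(0)=1.
\]
The implicit function theorem now provides a $C^\infty$ function $r$,
defined near $Px$ in $\R^S$, with $r(Px)=1$ and $\Psi(u/r(u))=1$. For $y$
close to $x$, the point $y/r(Py)$ is within $\rho$ of $x$. So
$\Phi(y/r(Py))=1$ by~\eqref{eq:local}, and
\[
N_\varepsilon(y)=r(Py).
\]
Thus $N_\varepsilon$ is of class $C^\infty$ near its unit sphere and, by
homogeneity, at every nonzero point. This proves item~1.

For item~2, let $\|\cdot\|_2$ be the $\ell_2$ norm and define
\[
M(x)^2:=\|x\|_2^2+\sum_{k\geq2}2^{-k}N_{1/k}(x)^2.
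\]
By~\eqref{eq:equiv}, $M$ is a norm equivalent to $\|\cdot\|_1$. Each term
is Fr\'echet differentiable, and on any bounded set the functions
$N_{1/k}^2$ have a common Lipschitz constant. So the tails of the series
have Lipschitz constants tending to zero on that set. It follows that the
series can be differentiated term by term, and $M$ is Fr\'echet
differentiable.

For a norm $N$, write
\[
\Delta_N(x,y):=2N(x)^2+2N(y)^2-N(x+y)^2\geq\big(N(x)-N(y)\big)^2.
\]
For the $\ell_2$ norm this quantity equals $\|x-y\|_2^2$. Fix $x$ with
$M(x)=1$, let $S:=\supp x$, and let $P$ be the restriction to $S$. If
$\Delta_M(x,y)<\delta$, then for every $k\geq2$
\[
\|x-y\|_2<\sqrt\delta,\qquad
|N_{1/k}(x)-N_{1/k}(y)|<\sqrt{2^k\delta}.
\]
Using~\eqref{eq:equiv}, we obtain
$\|y\|_1-\|x\|_1\leq\|x\|_1/(k-1)+\sqrt{2^k\delta}$. Therefore
\begin{align*}
\|y-x\|_1&=\|P(y-x)\|_1+\|y\|_1-\|Py\|_1\\
&\leq2\|P(y-x)\|_1+\|y\|_1-\|x\|_1\\
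&\leq2\sqrt{|S|\delta}+\frac{\|x\|_1}{k-1}+\sqrt{2^k\delta}.
\end{align*}
The last expression is as small as we wish if we take first $k$ large and
then $\delta$ small. Since $\Delta_M(x,y)=4-M(x+y)^2$ when $M(y)=1$, the
norm $M$ is locally uniformly convex.
\end{proof}

\end{document}
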